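\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Lemma}[Defn]{Lemma}
\newtheorem{prop}[Defn]{Proposition}
\newtheorem{theorem}[Defn]{Theorem}
\newtheorem{Corollary}[Defn]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[Defn]{Remark}

\newcommand{\Hopf}{\mathsf{Hopf}^{\mathsf{bc,vol}}_k}
\newcommand{\Cosp}{\mathsf{Cosp}}
\newcommand{\hPI}{\hat{\mathrm{PI}}}
\newcommand{\cPI}{\check{\mathrm{PI}}}
\newcommand{\hO}{\hat{\mathbb{O}}}
\newcommand{\cO}{\check{\mathbb{O}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Cyl}{Cyl}
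\DeclareMathOperator{\vol}{vol}

\title[A counting proof of the inversion formula]{A counting proof of the inversion formula for path-integrals of a Brown functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Our aim is to give a short proof of Kim's formulae for the obstruction classes of two projective homotopy-theoretic TQFT's, the cospanical and spanical path-integrals of a Brown functor valued in bicommutative Hopf algebras.
After an extension of scalars, both path-integrals are averages over additive relations between finite abelian groups.
Their cocycles are the reciprocal orders of the kernel and the cokernel at the two ends of one three-term exact sequence.
The inversion formula follows by counting.
It holds for cocycles, over every field and in every dimension, and the hypothesis of proper extensibility is not needed.
As an application, we show that each of the two obstruction classes vanishes for every Brown functor.
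\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to give a short and self-contained proof of the main theorems of Kim \cite{KimPair}.
Let $k$ be a field and $d \in \mathbb{N} \cup \{\infty\}$.
A $d$-dimensional Brown functor $E$ assigns a finite-dimensional bisemisimple bicommutative Hopf algebra over $k$ to each pointed finite CW-space of dimension at most $d$, subject to a Mayer--Vietoris axiom.
From $E$, Kim builds two symmetric monoidal projective functors on a category $\Cosp_{\leq d}$ of cospans of spaces: the {\it cospanical path-integral} $\hPI(E)$ and the {\it spanical path-integral} $\cPI(E)$.
Their failure to preserve composition is recorded by $2$-cocycles $\hat\omega(E)$ and $\check\omega(E)$, with classes
\[
\hO(E),\ \cO(E) \in H^2(\Cosp_{\leq d}; k^\ast).
\]

There are two main formulae in \cite{KimPair}.
The first, \cite[Corollary 6.7]{KimPair}, is Theorem \ref{thm:susp} below.
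In it, $\Sigma$ is the suspension and $i^\ast E$ is the restriction of $E$ to spaces of dimension at most $d-1$.

\begin{main}
Every $d$-dimensional Brown functor $E$ with $d \geq 1$ satisfies
\[
\check\omega(i^\ast E) = \hat\omega(\Sigma^\ast E), \qquad \text{hence} \qquad \cO(i^\ast E) = \hO(\Sigma^\ast E).
\]
\end{main}

The second and harder one is the inversion formula \cite[Theorem 7.8]{KimPair}.
It involves the $1$-cochain $\theta(E)$ whose value on a cospan is $1/\dim_k E(C)$, where $C$ is the mapping cone of the outgoing leg.
Kim proves it when $E$ is {\it properly extensible}, which means that $E \cong E_+ \circ \Sigma$ for some $(d+2)$-dimensional Brown functor $E_+$ valued in arbitrary bicommutative Hopf algebras.
Theorem \ref{thm:inv} gives it without this hypothesis.

\begin{main}
Every $d$-dimensional Brown functor $E$ satisfies
\[
\hat\omega(E) \cdot \check\omega(E) = \delta(\theta(E)), \qquad \text{hence} \qquad \hO(E) = \cO(E)^{-1}.
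\]
\end{main}

The idea is as follows.
These are identities between scalars, so they can be checked over an algebraic closure of $k$.
There $E(K)$ is the group algebra of a finite abelian group $F(K)$, and each cocycle is the reciprocal of the index of a subgroup.
Two composable cospans determine a CW-pair $Y \subset X$, and thus an exact sequence
\[
F(Y) \xrightarrow{\ \iota\ } F(X) \xrightarrow{\ \pi\ } F(X/Y).
\]
The Mayer--Vietoris axiom identifies the two indices with $|\Ker \iota|$ and $|\Cok \pi|$.
Their product is $|F(Y)|\,|F(X/Y)|/|F(X)|$, and this is the inversion formula.

The only earlier proof known to us is that of \cite{KimPair}.
It rests on the existence, commutation and composition theorems for integrals along Hopf homomorphisms and the multiplicativity of the inverse volume \cite{KimInt}, and on the extension theorems of \cite{KimExt}.
It then expresses both cocycles through connecting maps for $E_+$, using a $3 \times 3$ diagram of exact squares.
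We use none of these results.
Our inputs are the dual Maschke theorem and textbook facts on Hopf algebras and CW-complexes.

Several of our ingredients come from earlier work.
The cochain $\theta(E)$ and the pair $Y \subset X$ are Kim's, and the formula for integrals between group algebras is \cite[Example 2.2]{KimPair}; we observe that this example covers the general case.
Additive relations go back to Mac Lane \cite{MacLane}.
Grandis \cite{Grandis} showed that homology turns cospans of spaces into additive relations, and both relations used below appear in \cite{KimExt}.
Linearization by weighted sums is the finite path-integral of \cite{DW, FQ}.

Our formula for $\hat\omega(E)$ has a further application.
Kim shows that the obstruction classes vanish in characteristic two, for certain dimension reductions and for certain bounded homology theories, and leaves the general case open \cite[Section 7]{KimPair}.
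Theorem \ref{thm:van} settles it.

\begin{main}
For every $d$-dimensional Brown functor $E$, both $\hO(E)$ and $\cO(E)$ vanish.
\end{main}

The sections are arranged in the following way.
In section \ref{sec:int}, we write integrals as averages and compute how averages compose.
In section \ref{sec:PI}, we recall the definitions of Brown functors and their path-integrals.
In section \ref{sec:obs}, we prove the two formulae.
Section \ref{sec:van} contains the application and is not used elsewhere.
Appendix \ref{sec:app} fixes the conventions for cochains.

\section{Integrals as averages}
\label{sec:int}

In this section, we replace Hopf algebras by finite abelian groups.
We fix an algebraic closure $\bar k$ of $k$.
Abelian groups are written additively, and $[g]$ is the basis vector of a group algebra corresponding to $g$.

\subsection{Integrals along Hopf homomorphisms}

We start from the definitions of \cite{KimInt, KimPair}.

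\begin{Defn}
A bicommutative Hopf algebra $A$ over $k$ has a {\it finite volume} if there are an element $\sigma_A \in A$ and a linear form $\sigma^A \colon A \to k$ such that
\[
a \sigma_A = \epsilon(a) \sigma_A, \quad \epsilon(\sigma_A) = 1, \quad
(\id \otimes \sigma^A)\Delta(a) = \sigma^A(a) 1, \quad \sigma^A(1) = 1
\]
for all $a \in A$, and the {\it inverse volume} $\vol^{-1}(A) = \sigma^A(\sigma_A)$ is nonzero.
These Hopf algebras form the category $\Hopf$.
Its biproduct is the tensor product.
Exactness refers to the usual Hopf kernel and Hopf cokernel of a homomorphism $\xi \colon A \to B$,
\begin{equation}
\label{eq:kercok}
\{ a \in A ~;~ (\id \otimes \xi)\Delta(a) = a \otimes 1 \}, \qquad B / B\,\xi(\Ker \epsilon).
\end{equation}
A {\it normalized integral along $\xi$} is a linear map $\mu \colon B \to A$ such that
\begin{equation}
\label{eq:axioms}
(\id \otimes \xi) \Delta \mu = (\mu \otimes \id) \Delta, \qquad
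\mu(b\,\xi(a)) = \mu(b)\,a, \qquad
\xi \mu \xi = \xi .
\end{equation}
\end{Defn}

Let $G(A)$ be the group of group-like elements of $\bar k \otimes A$.
We write $\xi$ also for the homomorphism $G(\xi)$.

\begin{Lemma}
\label{lem:groups}
Let $\xi \colon A \to B$ be a morphism of $\Hopf$.
\begin{enumerate}
\item
We have $\bar k \otimes A = \bar k\, G(A)$.
The group $G(A)$ is finite, its order is invertible in $k$, and $\vol^{-1}(A) = |G(A)|^{-1}$.
\item
The functor $G$ preserves biproducts and exact sequences.
\item
There is exactly one normalized integral $\mu_\xi$ along $\xi$.
Over $\bar k$ it is given by
\[
\mu_\xi [h] = |\Ker G(\xi)|^{-1} \sum_{\xi g = h} [g].
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The dual Maschke theorem \cite[Theorem 2.4.6]{Montgomery} states that a Hopf algebra with a linear form $\sigma^A$ as above is the direct sum of its simple subcoalgebras.
Apply it to $\bar k \otimes A$.
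The dual of a simple subcoalgebra is a finite-dimensional simple commutative $\bar k$-algebra, hence is $\bar k$.
So the group-like elements form a basis.
In this basis $\sigma_A$ is translation invariant and its coefficients have sum $1$.
Thus $G(A)$ is finite, its order is invertible, and every coefficient is $|G(A)|^{-1}$.
The form $\sigma^A$ extracts the coefficient of $[0]$.

(2) Tensor products and the constructions (\ref{eq:kercok}) commute with extension of scalars.
Applied to group algebras, they give the group algebras of the direct sum, the kernel and the cokernel.

(3) Over $\bar k$, write $\mu[h] = \sum_g m(g,h)[g]$.
The equations (\ref{eq:axioms}) say, in turn, that $m(g,h) = 0$ unless $\xi g = h$, that $m(g, \xi g)$ does not depend on $g$, and that this constant is $|\Ker G(\xi)|^{-1}$.
So (\ref{eq:axioms}) is a system of linear equations over $k$ with exactly one solution over $\bar k$.
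That solution is therefore defined over $k$.
\end{proof}

By uniqueness, $\mu_\xi$ is the normalized generator integral used in \cite{KimPair}.

\subsection{Averages along additive relations}

In this subsection, all groups are finite abelian groups whose order is invertible in $k$.

\begin{Defn}
An {\it additive relation} from $G_0$ to $G_1$ is a subgroup $R \subset G_0 \oplus G_1$.
Put $R(a) = \{ b ~;~ (a,b) \in R \}$ and $\Dom R = \{ a ~;~ R(a) \neq \emptyset \}$.
The {\it average along $R$} is the linear map
\[
\Av(R) \colon \bar k\, G_0 \to \bar k\, G_1, \qquad [a] \mapsto |R(0)|^{-1} \sum_{b \in R(a)} [b].
\]
\end{Defn}

If $a \in \Dom R$, then $R(a)$ is a coset of $R(0)$.
So the sum of the coefficients of $\Av(R)[a]$ is $1$ for $a \in \Dom R$, and it is $0$ otherwise.
In particular, $\Av(R) \neq 0$.

For a cospan $A_0 \xrightarrow{\xi_0} B \xleftarrow{\xi_1} A_1$ and a span $A_0 \xleftarrow{\zeta_0} B \xrightarrow{\zeta_1} A_1$ in $\Hopf$, Lemma \ref{lem:groups} gives the following over $\bar k$:
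\begin{equation}
\label{eq:av}
\begin{aligned}
\mu_{\xi_1} \circ \xi_0 &= \Av \{ (a_0, a_1) ~;~ \xi_0 a_0 = \xi_1 a_1 \}, \\
\zeta_1 \circ \mu_{\zeta_0} &= \Av \{ (\zeta_0 b, \zeta_1 b) ~;~ b \in G(B) \}.
\end{aligned}
\end{equation}
The second line holds because a homomorphism sends the average of a coset to the average of its image.

\begin{Lemma}
\label{lem:comp}
For composable additive relations $R$ and $R'$, let $n(R',R)$ be the index of $R(0) \cap \Dom R'$ in $R(0)$.
Then
\[
\Av(R') \circ \Av(R) = n(R',R)^{-1} \cdot \Av(R' \circ R).
\]
\end{Lemma}

\begin{proof}
The set $\{ b ~;~ (a,b) \in R,\ (b,c) \in R' \}$ is empty if $(a,c) \notin R' \circ R$.
Otherwise it is a coset of a subgroup which does not depend on $(a,c)$.
Hence $\Av(R')\Av(R) = \lambda \Av(R' \circ R)$ for some scalar $\lambda$.
Apply both sides to $[0]$ and sum the coefficients.
This gives $|R(0) \cap \Dom R'| / |R(0)| = \lambda$.
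\end{proof}

\section{Path-integrals of Brown functors}
\label{sec:PI}

In this section, we recall the setting of \cite{KimPair} and restate it in terms of relations.
Spaces are pointed finite CW-spaces.
Cones, cylinders and suspensions are reduced, and $C(f)$ is the mapping cone of $f$.
The constructions of this section are homotopy invariant, so we take basepoints to be $0$-cells and maps to be cellular.

\subsection{Brown functors}

We write $(T; P, Q; S)$ for a homotopy commutative square with maps $T \to P \to S$ and $T \to Q \to S$.
We call it a {\it triad square} if it is isomorphic, in the homotopy category, to a square of inclusions $(P' \cap Q'; P', Q'; P' \cup Q')$ of subcomplexes of a finite complex.
The dimension of that complex is unrestricted.

\begin{Defn}
A {\it $d$-dimensional Brown functor} is a functor $E$ from the homotopy category of spaces of dimension at most $d$ to $\Hopf$ with two properties.
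It takes wedge sums to biproducts, and for every triad square of such spaces the Mayer--Vietoris sequence $E(T) \to E(P) \otimes E(Q) \to E(S)$ is exact.
\end{Defn}

From now on we fix such a functor $E$ and put $F = G \circ E$.
We denote a map of spaces and its image under $F$ by the same letter.
By Lemma \ref{lem:groups}, the functor $F$ takes wedge sums to direct sums, $F(\ast) = 0$, and every triad square in dimension at most $d$ has the following property.

\begin{itemize}
\item[(MV)]
Two elements $p \in F(P)$ and $q \in F(Q)$ have the same image in $F(S)$ if and only if they are the images of one element of $F(T)$.
\end{itemize}

We use three standard kinds of triad squares.
\begin{itemize}
\item[(a)]
$(T; P, Q; P \cup \Cyl(T) \cup Q)$, whose last term is a double mapping cylinder.
The triad is obtained by cutting the cylinder in the middle.
\item[(b)]
$(X; X/U, X/V; X/(U \cup V))$, for subcomplexes with $U \cap V = \ast$.
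The triad consists of $X \cup \Cone(U)$ and $X \cup \Cone(V)$.
\item[(c)]
$(Y; X, Y/Z; X/Z)$, for subcomplexes $Z \subset Y \subset X$.
The triad consists of $X$ and $Y \cup \Cone(Z)$.
\end{itemize}
Taking $Q = \ast$ in (a) and $Z = Y$ in (c), we get the exact sequences
\begin{equation}
\label{eq:half}
F(T) \xrightarrow{\ f\ } F(P) \to F(C(f)), \qquad F(Y) \to F(X) \to F(X/Y).
\end{equation}

\subsection{Cospanical and spanical path-integrals}

The objects of $\Cosp_{\leq d}$ are the spaces of dimension at most $d-1$.
Its morphisms are the homotopy equivalence classes of cospans
\[
\Lambda = \bigl( K_0 \xrightarrow{f_0} L \xleftarrow{f_1} K_1 \bigr), \qquad \dim L \leq d.
\]
They are composed by double mapping cylinders, and the monoidal product is the wedge sum.

Coning off both ends of $\Lambda$ gives a span of spaces of dimension at most $d$,
\[
\Sigma K_0 \xleftarrow{\ \ell\ } D \xrightarrow{\ r\ } \Sigma K_1, \qquad D = \Cone(K_0) \cup L \cup \Cone(K_1).
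\]
Here $\ell$ collapses $L \cup \Cone(K_1)$ and $r$ collapses $\Cone(K_0) \cup L$.
Both suspension coordinates are read from left to right.
Equivalently, $\ell = \tau p_0$ and $r = p_1$, where $p_0, p_1$ are the usual collapsing maps of the mapping cone $D$ of $K_0 \vee K_1 \to L$, and $\tau$ reverses the suspension coordinate.
This is the span $\mathrm{T}\Sigma(\Lambda)$ of \cite{KimPair}.

\begin{Defn}[\cite{KimPair}]
The {\it cospanical} and {\it spanical path-integrals} send an object $K$ to $E(K)$ and $E(\Sigma K)$ respectively.
On morphisms they are given by
\[
\hPI(E)(\Lambda) = \mu_{E(f_1)} \circ E(f_0), \qquad
\cPI(E)(\Lambda) = E(r) \circ \mu_{E(\ell)}.
\]
Their cocycles are $\hat\omega(E)$ and $\check\omega(E)$, with classes $\hO(E)$ and $\cO(E)$ (see appendix \ref{sec:app}).
The $1$-cochain $\theta(E)$ is given by $\theta(E)(\Lambda) = \vol^{-1}(E(C(f_1)))$.
\end{Defn}

By Lemma \ref{lem:groups}, we have $\theta(E)(\Lambda) = |F(C(f_1))|^{-1}$.
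By (\ref{eq:av}), the two path-integrals of $\Lambda$ become, over $\bar k$, the averages along
\[
\hat R = \{ (a_0, a_1) ~;~ f_0 a_0 = f_1 a_1 \}, \qquad
\check R = \{ (\ell x, r x) ~;~ x \in F(D) \}.
\]
A wedge sum of cospans gives the direct sum of the relations, and hence the tensor product of the averages.
An identity cospan gives the diagonal relation in both cases, since $\ell$ and $r$ are then homotopic homotopy equivalences.
That composition is preserved up to a scalar will be proved in Proposition \ref{prop:key}.

\section{Obstruction cocycles of the path-integrals}
\label{sec:obs}

In this section, we prove the two main formulae.

\subsection{Suspension formula}

\begin{theorem}
\label{thm:susp}
Let $d \geq 1$.
On $\Cosp_{\leq d-1}$ we have $\cPI(i^\ast E) = \hPI(\Sigma^\ast E)$.
Consequently $\check\omega(i^\ast E) = \hat\omega(\Sigma^\ast E)$ and $\cO(i^\ast E) = \hO(\Sigma^\ast E)$.
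\end{theorem}

\begin{proof}
Since $F$ takes wedge sums to direct sums, it is additive on maps out of a suspension.
So $\tau$ induces $-1$.
The Puppe sequence $D \to \Sigma K_0 \vee \Sigma K_1 \to \Sigma L$ (see \cite[Section 4.3]{Hatcher}) and (\ref{eq:half}) therefore give an exact sequence
\[
F(D) \xrightarrow{(-\ell,\, r)} F(\Sigma K_0) \oplus F(\Sigma K_1) \xrightarrow{\Sigma f_0 + \Sigma f_1} F(\Sigma L).
\]
It says that $\check R = \{ (a_0, a_1) ~;~ (\Sigma f_0) a_0 = (\Sigma f_1) a_1 \}$.
The right side is the relation $\hat R$ for the Brown functor $\Sigma^\ast E$.
\end{proof}

\subsection{Inversion formula}

Take composable cospans
\[
\Lambda = \bigl( K_0 \xrightarrow{f_0} L \xleftarrow{f_1} K_1 \bigr), \qquad
\Lambda' = \bigl( K_1 \xrightarrow{f'_1} L' \xleftarrow{f'_2} K_2 \bigr).
\]
Data attached to $\Lambda'$ carry one prime, and data attached to $\Lambda'' = \Lambda' \circ \Lambda$ carry two.
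Thus $L'' = L \cup \Cyl(K_1) \cup L'$.
Define subcomplexes $Y \subset X$ of $D''$ by
\[
D'' = \Cone(K_0) \cup \underbrace{L \cup \Cyl(K_1) \cup \overbrace{L' \cup \Cone(K_2)}^{Y}}_{X}.
\]
Then $X/Y$, $Y$ and $X$ are the mapping cones of the outgoing legs of $\Lambda$, $\Lambda'$ and $\Lambda''$ respectively.
All these spaces have dimension at most $d$.
By (\ref{eq:half}), we have an exact sequence
\begin{equation}
\label{eq:three}
F(Y) \xrightarrow{\ \iota\ } F(X) \xrightarrow{\ \pi\ } F(X/Y).
\end{equation}

\begin{prop}
\label{prop:key}
Both path-integrals preserve composition up to a scalar, and
\[
\hat\omega(E)(\Lambda', \Lambda) = |\Ker \iota|^{-1}, \qquad
\check\omega(E)(\Lambda', \Lambda) = |\Cok \pi|^{-1}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:comp}, it suffices in each case to check that the relations compose and to find the index $n$.

\smallskip
{\it The cospanical case.}
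Property (MV) for the square $(K_1; L, L'; L'')$ of kind (a), applied to $f_0 a_0$ and $f'_2 a_2$, says that $\hat R'' = \hat R' \circ \hat R$.

Let $u \colon K_1 \to Y$ be $f'_1$ followed by the inclusion of $L'$.
We have $\hat R(0) = \Ker f_1$.
We also have $\Dom \hat R' = \Ker u$, because $F(K_2) \to F(L') \to F(Y)$ is exact.
Hence
\[
n(\hat R', \hat R) = [\Ker f_1 : \Ker f_1 \cap \Ker u] = |u(\Ker f_1)|.
\]
Property (MV) for the square $(K_1; L, Y; X)$ of kind (a), applied to $0 \in F(L)$ and an arbitrary element of $F(Y)$, says that $u(\Ker f_1) = \Ker \iota$.

\smallskip
{\it The spanical case.}
Collapsing $Y$ in $D''$ gives $D$, and collapsing $\Cone(K_0) \cup L$ gives $D'$.
So $(D''; D, D'; \Sigma K_1)$ is a square of kind (b), and its maps to $\Sigma K_1$ are $r$ and $\ell'$.
The maps $\ell''$ and $r''$ are these two collapses followed by $\ell$ and $r'$ respectively.
Thus (MV) says that $\check R'' = \check R' \circ \check R$.

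Let $v \colon X/Y \to \Sigma K_1$ be the restriction of $r$ to the subcomplex $X/Y = C(f_1)$ of $D$.
The map $\ell$ is the quotient by this subcomplex, so (\ref{eq:half}) gives $\check R(0) = r(\Ker \ell) = \Img v$.
We also have $\Dom \check R' = \Img \ell'$.
Hence
\[
n(\check R', \check R) = [\Img v : \Img v \cap \Img \ell'] = [F(X/Y) : v^{-1}(\Img \ell')].
\]
Since $X/L = D'$, the square $(X; X/Y, D'; \Sigma K_1)$ is of kind (b), and its maps to $\Sigma K_1$ are $v$ and $\ell'$.
Property (MV) for it says that $v^{-1}(\Img \ell') = \Img \pi$.
\end{proof}

\begin{theorem}[Inversion formula]
\label{thm:inv}
Every $d$-dimensional Brown functor $E$ satisfies
\[
\hat\omega(E) \cdot \check\omega(E) = \delta(\theta(E)).
\]
Consequently $\hO(E) = \cO(E)^{-1}$.
\end{theorem}

\begin{proof}
The exactness of (\ref{eq:three}) gives $|F(X)| = |\Img \iota| \cdot |\Img \pi|$.
By Proposition \ref{prop:key}, the value of $\hat\omega(E) \cdot \check\omega(E)$ at $(\Lambda', \Lambda)$ is
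\[
\frac{|\Img \iota|}{|F(Y)|} \cdot \frac{|\Img \pi|}{|F(X/Y)|}
= \frac{|F(X)|}{|F(Y)| \, |F(X/Y)|}
= \frac{\theta(E)(\Lambda') \; \theta(E)(\Lambda)}{\theta(E)(\Lambda' \circ \Lambda)}. \qedhere
\]
\end{proof}

\begin{remark}
A proper extension $E_+$ prolongs (\ref{eq:three}) by one term on each side.
In \cite{KimPair}, the two cocycles are computed from the images of the two added maps.
These images correspond to $\Ker \iota$ and $\Cok \pi$, which (\ref{eq:three}) already determines.
This explains why $E_+$ can be dropped.
\end{remark}

Corollaries 7.10, 7.15 and 7.16 of \cite{KimPair} now hold for all Brown functors.

\begin{Corollary}
The assignment $Z = \theta(E)^{-1} \cdot (\hPI(E) \otimes \cPI(E))$ is a symmetric monoidal functor, and $Z(\ast \to L \leftarrow \ast) = \dim_k E(L)$ in $k$.
If $d \geq 1$, then
\[
\hat\omega(i^\ast E) \cdot \hat\omega(\Sigma^\ast E) = \delta(\theta(i^\ast E)), \qquad
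\check\omega(i^\ast E) \cdot \check\omega(\Sigma^\ast E) = \delta(\theta(\Sigma^\ast E)).
\]
\end{Corollary}

\begin{proof}
Theorem \ref{thm:inv} shows that $Z$ is a functor.
On $\ast \to L \leftarrow \ast$, both path-integrals equal $1$ and $\theta(E)^{-1}$ equals $|F(L)| = \dim_k E(L)$.
For the last two equations, apply Theorem \ref{thm:inv} to $i^\ast E$ and to $\Sigma^\ast E$, and use Theorem \ref{thm:susp}.
\end{proof}

\section{Vanishing of the obstruction classes}
\label{sec:van}

In this section, we use Proposition \ref{prop:key} to write each of the two cocycles as a coboundary.
For a pointed finite CW-complex $X$ of dimension at most $d$ and a subcomplex $Y$, put
\[
\kappa(X,Y) = |\Ker(F(Y) \to F(X))|.
\]
Note that $\kappa(X,Y) = 1$ if $Y$ is a retract of $X$.
We look for a homotopy invariant $\phi(X) \in k^\ast$ such that
\begin{equation}
\label{eq:add}
\phi(X) = \kappa(X,Y) \, \phi(Y) \, \phi(X/Y).
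\end{equation}

\subsection{An invariant defined cell by cell}

The following identity has the form of the associativity axiom for determinant functors (see \cite{MTW}).
That analogy suggested the construction, but no result of that theory is used.

\begin{Lemma}
\label{lem:assoc}
For subcomplexes $Z \subset Y \subset X$, we have
\[
\kappa(Y,Z) \, \kappa(X,Y) = \kappa(X,Z) \, \kappa(X/Z, Y/Z).
\]
\end{Lemma}

\begin{proof}
Write $N(X,Y) = \Ker(F(Y) \to F(X))$.
It suffices to show that
\[
0 \to N(Y,Z) \to N(X,Z) \to N(X,Y) \to N(X/Z, Y/Z) \to 0
\]
is exact.
This is clear at the first two groups, and it follows from (\ref{eq:half}) at the third.
Surjectivity onto the fourth is (MV) for the square (c), applied to $0 \in F(X)$ and an element of $N(X/Z, Y/Z)$.
\end{proof}

\begin{Defn}
Define $s_n \in k^\ast$ for integers $0 \leq n \leq d$ by $s_0 = 1$ and
\begin{equation}
\label{eq:s}
s_n \, s_{n-1} \, |F(S^{n-1})| = 1.
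\end{equation}
Choose subcomplexes $\ast = X_0 \subset X_1 \subset \dots \subset X_m = X$ such that $X_t \setminus X_{t-1}$ is a single cell, of dimension $n_t$.
Put
\[
\phi(X) = \prod_{t=1}^m s_{n_t} \, \kappa(X_t, X_{t-1}).
\]
\end{Defn}

\begin{Lemma}
\label{lem:add}
The scalar $\phi(X)$ does not depend on the order of the cells, and (\ref{eq:add}) holds.
\end{Lemma}

\begin{proof}
The admissible orders are the linear extensions of a partial order on the cells.
So any two are related by exchanges of consecutive cells $e, e'$ which are both attached to the subcomplex $Z$ preceding them.
For such cells, $(Z \cup e \cup e')/Z$ is a wedge of two spheres and retracts onto $(Z \cup e)/Z$.
Lemma \ref{lem:assoc} gives
\[
\kappa(Z \cup e, Z) \, \kappa(Z \cup e \cup e', Z \cup e) = \kappa(Z \cup e \cup e', Z).
\]
The right side is symmetric in $e$ and $e'$, so the exchange does not change $\phi(X)$.

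Now choose an order with $X_p = Y$ for some $p$.
For $t > p$, Lemma \ref{lem:assoc} gives
\[
\kappa(X_t, X_{t-1}) = \frac{\kappa(X_t, Y)}{\kappa(X_{t-1}, Y)} \, \kappa(X_t/Y, X_{t-1}/Y).
\]
In the product over $t > p$, the fractions telescope to $\kappa(X,Y)$.
This proves (\ref{eq:add}).
\end{proof}

The mapping cylinder of a homotopy equivalence may have dimension $d+1$, where $F$ is not defined.
We will therefore work with a skeleton of it.
We write $W^j$ for the $j$-skeleton of $W$.

\begin{Lemma}
\label{lem:skel}
Let $0 \leq n \leq d$ be an integer.
Let $W$ be a contractible pointed finite CW-complex of dimension at most $n+1$, with $c$ cells of dimension $n+1$.
Then $\phi(W^n) = s_n^{\,c}$.
\end{Lemma}

\begin{proof}
The complex $W^j$ is $(j-1)$-connected and has dimension at most $j$.
So it is homotopy equivalent to a wedge of $j$-spheres, say $b_j$ of them.
By cellular approximation, the inclusion $W^{j-1} \subset W^j$ is null-homotopic for $j \geq 1$.
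The homology sequence of this pair then shows that $W$ has $b_{j-1} + b_j$ cells of dimension $j$.
Since $b_{n+1} = 0$, we get $b_n = c$.

For $1 \leq j \leq n$, the null-homotopy also gives $\kappa(W^j, W^{j-1}) = |F(S^{j-1})|^{b_{j-1}}$.
The quotient $W^j/W^{j-1}$ is a wedge of $b_{j-1} + b_j$ spheres, each a single $j$-cell attached to the basepoint.
So (\ref{eq:add}) reads
\[
\phi(W^j) = |F(S^{j-1})|^{b_{j-1}} \; \phi(W^{j-1}) \; s_j^{\,b_{j-1} + b_j}.
\]
Starting from $\phi(W^0) = 1$ and using (\ref{eq:s}), we obtain $\phi(W^j) = s_j^{\,b_j}$ by induction on $j \leq n$.
\end{proof}

\begin{prop}
\label{prop:htpy}
If $X$ and $X'$ are homotopy equivalent pointed finite CW-complexes of dimension at most $d$, then $\phi(X) = \phi(X')$.
\end{prop}

\begin{proof}
Let $0 \leq n \leq d$ be an integer bounding both dimensions.
Let $M$ be the mapping cylinder of a cellular homotopy equivalence $X \to X'$, and let $c$ be its number of $(n+1)$-cells.
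Since $X$ is a deformation retract of $M$, it is a retract of $M^n$, and $M/X$ is contractible.
Thus (\ref{eq:add}) and Lemma \ref{lem:skel} give
\[
\phi(M^n) = \phi(X) \, \phi((M/X)^n) = \phi(X) \, s_n^{\,c}.
\]
The same argument applies to $X'$ and gives $\phi(M^n) = \phi(X') \, s_n^{\,c}$.
\end{proof}

\subsection{Solutions of the coboundary equations}

\begin{theorem}
\label{thm:van}
For every $d$-dimensional Brown functor $E$, the formula $\Phi(\Lambda) = \phi(C(f_1))$ defines a $1$-cochain of $\Cosp_{\leq d}$, and
\[
\hat\omega(E) = \delta \Phi, \qquad \check\omega(E) = \delta(\theta(E) \cdot \Phi^{-1}).
\]
Consequently $\hO(E)$ and $\cO(E)$ vanish.
\end{theorem}

\begin{proof}
The function $\Phi$ is well defined by Proposition \ref{prop:htpy}.
It is multiplicative under wedge sums by (\ref{eq:add}), because a wedge summand is a retract.
With the notation of Proposition \ref{prop:key}, equation (\ref{eq:add}) gives
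\[
(\delta \Phi)(\Lambda', \Lambda) = \frac{\phi(Y) \, \phi(X/Y)}{\phi(X)} = \kappa(X,Y)^{-1} = \hat\omega(E)(\Lambda', \Lambda).
\]
The second equation now follows from Theorem \ref{thm:inv}.
\end{proof}

\begin{Corollary}
The assignment $\Phi^{-1} \cdot \hPI(E)$ is a symmetric monoidal functor on $\Cosp_{\leq d}$.
It extends $E$, in the sense that it sends $K_0 \xrightarrow{f} K_1 \xleftarrow{\id} K_1$ to $E(f)$.
\end{Corollary}

\begin{proof}
The first claim follows from Theorem \ref{thm:van}.
The second holds because $\mu_{\id} = \id$ and $\phi(C(\id)) = \phi(\ast) = 1$.
\end{proof}

\appendix

\section{Projective functors and cochains}
\label{sec:app}

In this appendix, we state the conventions, which follow \cite[Appendix A]{KimPair}.
A {\it $q$-cochain} of a symmetric monoidal category $\mathcal{D}$ is a $k^\ast$-valued function on strings of $q$ composable morphisms which is multiplicative under the monoidal product.
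The coboundary of a $1$-cochain $\theta$ is
\[
(\delta\theta)(g,f) = \theta(g) \, \theta(f) \, \theta(g \circ f)^{-1}.
\]
A $2$-cochain $\omega$ is a {\it cocycle} if $\omega(h,g) \, \omega(h \circ g, f) = \omega(h, g \circ f) \, \omega(g,f)$.
The group $H^2(\mathcal{D}; k^\ast)$ consists of cocycles modulo coboundaries.

A {\it symmetric monoidal projective functor} $P$ from $\mathcal{D}$ to vector spaces, with every $P(f)$ nonzero, satisfies the axioms of a symmetric monoidal functor except that
\[
P(g) \circ P(f) = \omega(g,f) \cdot P(g \circ f)
\]
for some $\omega(g,f) \in k^\ast$.
These scalars are unique and form a cocycle, whose class is the {\it obstruction class} of $P$.
If $\omega = \delta\theta$, then $f \mapsto \theta(f)^{-1} P(f)$ is a symmetric monoidal functor, written $\theta^{-1} \cdot P$.

In \cite{KimPair}, the path-integrals take values in a category $\mathsf{C}_k$.
Its objects are those of $\Hopf$, and its morphisms are the linear maps generated by Hopf homomorphisms, normalized integrals and nonzero scalars.
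The forgetful functor to vector spaces is faithful, so the cocycles are the same for either target.
The functors obtained above by rescaling also take values in $\mathsf{C}_k$.

\end{document}
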